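\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\mcA{\mathcal{A}}
\def\mcC{\mathcal{C}}
\def\mcD{\mathcal{D}}
\def\mcF{\mathcal{F}}
\def\mcI{\mathcal{I}}
\def\mcZ{\mathcal{Z}}
\def\opA{\mathbb{A}}
\def\opC{\mathbb{C}}
\def\opQ{\mathbb{Q}}
\def\opZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\sfF{\mathsf{F}}
\def\sfG{\mathsf{G}}
\def\eps{\varepsilon}
\def\om{\omega}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

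\title{Classification of Fibonacci-type orbifold data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orbifold datum of Fibonacci type in a modular fusion category $\mcC$ has two surface labels and depends on one object $X\in\mcC$. Mulevi\v{c}ius and Runkel determined these data when $X$ is the non-invertible simple object of an Ising category. We determine them for every simple object of every modular fusion category. They exist only if $\FPdim(X)^2\in\{1,2,4,5\}$, and each of these values occurs. The last two give new orbifold data, for example in products of two Ising categories and in the category for $so(5)$ at level $2$.

For Ising categories we also remove the assumption that $X$ is simple. Each of them contains exactly eight orbifold data of Fibonacci type, up to equivalence.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

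Generalised orbifolds of Reshetikhin--Turaev TQFTs were defined by Carqueville, Runkel and Schaumann \cite{CRS1,CRS2}. Their input is a modular fusion category $\mcC$ together with an orbifold datum
\[
\opA=(A,T,\alpha,\bar\alpha,\psi,\phi)\ .
\]
The Frobenius algebra $A$ labels the surfaces of a defect foam, the bimodule $T$ labels its lines, and the morphisms $\alpha,\bar\alpha$ label its vertices. The entries $\psi$ and $\phi$ are normalisations. These data obey eight conditions (O1)--(O8), listed in \cite[Def.\,2.2]{MR1}. A simple orbifold datum produces a second modular fusion category $\mcC_\opA$ \cite{MR1}.

Mulevi\v{c}ius \cite{Mul} proved that the categories $\mcC_\opA$ exhaust the Witt class of $\mcC$. Orbifold data are therefore plentiful, but this does not tell us which small choices of $A$ and $T$ admit a solution. We study this question for the following choice. Let $X\neq0$ be an object of $\mcC$. We say that $\opA$ is of \emph{Fibonacci type with object $X$} if $A=\one_\iota\oplus\one_\varphi$ and $T=\bigoplus_{a,b,c\in\{\iota,\varphi\}}{}_at_{bc}$, where
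\begin{equation}\label{eq:ansatz}
{}_at_{bc}=\begin{cases}
\one & \text{if $\varphi$ occurs zero or two times among $a,b,c$,}\\
0 & \text{if $\varphi$ occurs once,}\\
X & \text{if $\varphi$ occurs three times.}
\end{cases}
\end{equation}
We call two such data \emph{equivalent} if they are related by the $T$-compatible isomorphisms and rescalings of \cite[Sec.\,2]{MR2} and by changes of sign in $\psi$ and $\phi$, which enter the conditions only through their squares. The ground field is $\opC$ throughout.

The main theorem of Mulevi\v{c}ius and Runkel \cite[Thms.\,1.1, 5.1]{MR2} concerns the sixteen Ising categories $\mcI_{\zeta,\epsilon}$, where $\zeta^8=-1$ and $\epsilon=\pm1$. Their simple objects are $\one,\eps,\sigma$, with $\sigma\otimes\sigma\cong\one\oplus\eps$. The theorem says that for $X=\sigma$ there are two classes of orbifold data, one for each primitive $48$th root of unity $h$ with $h^3=\zeta$. One of these data inverts the $E_6$ extension of $\mcC(sl(2),10)$ \cite{Mul}.

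Our first result removes the restriction on the category. No assumption is made about unitarity or fusion multiplicities.

\begin{thm}\label{thm:main}
Let $X$ be a simple object of a modular fusion category $\mcC$. An orbifold datum of Fibonacci type with object $X$ exists if and only if one of the following holds.
\begin{enumerate}
\item $X\otimes X\cong\one$.
\item $X\otimes X\cong\one\oplus\eps$ with $\eps$ invertible.
\item $X\otimes X\cong\one\oplus Y_0\oplus Y_+\oplus Y_-$, where $Y_0,Y_+,Y_-$ are invertible with twists $1,-1,-1$, and $\theta_X^4=1$.
\item $X\otimes X\cong\one\oplus Y_+\oplus Y_-$, where $Y_+,Y_-$ are non-isomorphic simple objects of Frobenius--Perron dimension $2$.
\end{enumerate}
There are exactly two equivalence classes in each of the cases 1--3, and exactly one in case 4. In particular, $\FPdim(X)^2\in\{1,2,4,5\}$.
\end{thm}

Case 2 is the solution of \cite{MR2}. Case 3 occurs for $X=\sigma\boxtimes\sigma$ in $\mcI_{\zeta,\epsilon}\boxtimes\mcI_{\zeta',\epsilon'}$ precisely when $(\zeta\zeta')^4=1$. Case 4 occurs for the two spinor objects of $\mcC(so(5),2)$. The solutions in these two cases are written out in \eqref{eq:solution}. It was proposed in \cite[Rem.\,1.2]{MR2} to replace Ising categories by other Tambara--Yamagami categories. For the ansatz \eqref{eq:ansatz} with $X$ the non-invertible simple object, the theorem settles this: the only further solutions are those of case 3.

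Our second result keeps the category and removes the restriction on $X$.

\begin{thm}\label{thm:Ising}
Let $X$ be any non-zero object of $\mcI_{\zeta,\epsilon}$. An orbifold datum of Fibonacci type with object $X$ exists if and only if $X$ is isomorphic to one of
\[
\one\ ,\qquad\eps\ ,\qquad\sigma\ ,\qquad\one\oplus\eps\ .
\]
In each case there are exactly two equivalence classes.
\end{thm}

The proof of Theorem~\ref{thm:main} treats the pentagon condition as an identity in $\End(X^{\otimes3})$. On the $X$-isotypic part of $X^{\otimes3}$ it forces a cubic equation for one block of $\alpha$. On the other isotypic parts it forces the fifth power of this block to be a full twist. Together these leave very few eigenvalues. Theorem~\ref{thm:Ising} is proved by estimating Gauss sums.

\begin{rem}\label{rem:earlier}~
\begin{enumerate}
\item An orbifold datum of Fibonacci type gives a fusion category which contains $\mcC$ and an object $\varphi$ with $\varphi\otimes\varphi\cong\one\oplus(\varphi\otimes X)$, see Lemma~\ref{lem:F}. In the language of \cite{MP}, this is a category of rank two enriched in a braided category. Both theorems are thus analogues of Ostrik's classification in rank two \cite{Os1}, which treats the case where $\mcC$ is the category of vector spaces.

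\item If $X\otimes X$ is a sum of invertible objects, then $\varphi\otimes X$ generates a near-group category. In this special case the bound on $\FPdim(X)$ also follows from Schopieray's results on elementary abelian $2$-groups \cite{Sc}. In cases 3 and 4, the object $\varphi\otimes X$ has the dimension of the non-invertible simple object in Izumi's near-group categories for $\opZ_2\times\opZ_2$ and $\opZ_5$ \cite{Iz,EG}. We do not claim that the underlying fusion categories are new. Near-group categories of this kind are now known to form infinite families \cite{RW}, in contrast to the list in Theorem~\ref{thm:main}.

\item The use of formal codegrees and Frobenius--Schur indicators in the proof of Theorem~\ref{thm:Ising} goes back to Ostrik \cite{Os2} and Larson \cite{La}. Galois averages of twists are also used in \cite{SWY}. When $\sigma$ does not occur in $X$, the possible fusion rules were already reduced to a finite list in \cite{EIP}.
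\end{enumerate}
\end{rem}

\begin{rem}
We do not obtain a classification when $\mcC$ and $X$ are both arbitrary. Further dimensions occur in that generality, see Remark~\ref{rem:E8}, and we do not know whether $\FPdim(X)$ stays bounded.
\end{rem}

The plan of the paper is the following. Section~\ref{sec:skein} turns (O1)--(O8) into equations for morphisms between tensor powers of $X$. Section~\ref{sec:simple} solves them for simple $X$, and Section~\ref{sec:Ising} does so for arbitrary objects of Ising categories. The verification of (O4)--(O7) is deferred to the appendix.

\section{Fibonacci-type data via skein relations}\label{sec:skein}

In this section $X\neq0$ is arbitrary. We show that an orbifold datum of Fibonacci type is a solution of the pentagon condition with two simple extra properties. The conditions only involve the subcategory generated by $X$, and they make sense in any ribbon fusion category $\mcC$. We take $\mcC$ to be strict and write $c$ for its braiding and $\theta$ for its twist.

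\medskip

Following \cite[Sec.\,2]{MR2}, we write $\psi_\iota,\psi_\varphi\in\opC^\times$ for the components of $\psi$ and replace $\alpha$ by
\[
f^a_{bcd}=\psi_c^2\,\alpha^a_{bcd}\ :\ \bigoplus_p{}_at_{bp}\otimes{}_pt_{cd}\longrightarrow\bigoplus_q{}_at_{qd}\otimes{}_qt_{bc}\ .
\]
Its component from the summand $p$ to the summand $q$ is $f^a_{bcd}|_{pq}$. Conditions (O2) and (O3) say that $f^a_{bcd}$ has an inverse $g^a_{bcd}$, and they express $\bar\alpha$ through $g$. Condition (O1) reads
\begin{multline}\label{eq:pentagon}
(f^a_{sde}|_{qr}\otimes\id)\,(\id\otimes c^{-1})\,(f^a_{bcq}|_{ps}\otimes\id)\\
=\sum_z(\id\otimes f^r_{bcd}|_{zs})\,(f^a_{bze}|_{pr}\otimes\id)\,(\id\otimes f^p_{cde}|_{qz})
\end{multline}
as morphisms ${}_at_{bp}\otimes{}_pt_{cq}\otimes{}_qt_{de}\to{}_at_{re}\otimes{}_rt_{sd}\otimes{}_st_{bc}$.

We may assume that $f^a_{bcd}=\id$ whenever one of $b,c,d$ is $\iota$. The argument of \cite[Lem.\,2.3]{MR2} applies to any $X$. Namely, \eqref{eq:pentagon} with $c=d=\iota$ shows that $f^a_{b\iota e}$ is the scalar $f^b_{b\iota\iota}f^e_{\iota\iota e}$, which a $T$-compatible isomorphism turns into $1$. The cases $b=c=\iota$ and $d=e=\iota$ then show that the isomorphisms $f^a_{\iota de}$ and $f^a_{bc\iota}$ are idempotent. The remaining unknowns are
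\begin{equation}
h=f^\iota_{\varphi\varphi\varphi}\in\operatorname{Aut}(X)\ ,\qquad
f^\varphi_{\varphi\varphi\varphi}=\begin{pmatrix}x&n\\u&M\end{pmatrix}\in\End\big(\one\oplus(X\otimes X)\big)\ ,
\end{equation}
where $x\in\opC$, $u:\one\to X\otimes X$, $n:X\otimes X\to\one$ and $M\in\End(X\otimes X)$.

Put $R=c_{X,X}^{-1}$, $h_1=h\otimes\id_X$ and $h_2=\id_X\otimes h$. For any of the morphisms $k=u,n,M,R,\dots$ write $k_{12}=k\otimes\id_X$ and $k_{23}=\id_X\otimes k$. If one of $b,c,d,e$ is $\iota$, both sides of \eqref{eq:pentagon} reduce to the same component of $f$. So let $b=c=d=e=\varphi$. For $a=\iota$ we obtain
\begin{equation}\tag{P0}
\begin{pmatrix}x&n\\u&M\end{pmatrix}\begin{pmatrix}1&0\\0&h_1\end{pmatrix}\begin{pmatrix}x&n\\u&M\end{pmatrix}=\begin{pmatrix}1&0\\0&h_1h_2R\end{pmatrix}.
\end{equation}
For $a=\varphi$, each of the pairs $(p,q)$ and $(r,s)$ runs through $(\iota,\varphi)$, $(\varphi,\iota)$, $(\varphi,\varphi)$. In lexicographic order this gives
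\begin{align}
n_{12}R_{23}u_{12}&=xh^2\ ,\tag{P1}\\
x&=n_{23}u_{12}h\ ,\tag{P2}\\
M_{12}R_{23}u_{12}&=M_{23}u_{12}h\ ,\tag{P3}\\
x&=h\,n_{12}u_{23}\ ,\tag{P4}\\
0&=x^2+n_{23}M_{12}u_{23}\ ,\tag{P5}\\
u_{12}&=x\,u_{23}+M_{23}M_{12}u_{23}\ ,\tag{P6}\\
n_{12}R_{23}M_{12}&=h\,n_{12}M_{23}\ ,\tag{P7}\\
n_{12}&=x\,n_{23}+n_{23}M_{12}M_{23}\ ,\tag{P8}\\
M_{12}R_{23}M_{12}&=u_{23}n_{23}+M_{23}M_{12}M_{23}\ .\tag{P9}
\end{align}

Suppose that $x\neq0$, and define
\[
\cap=n\ ,\qquad\cup=x^{-1}h_1u\ ,\qquad E=\cup\circ\cap\ ,\qquad\delta=\cap\circ\cup\ .
\]
By (P2) we have $\cap_{23}\cup_{12}=\id_X$. Hence $X$ is self-dual, with evaluation $\cap$ and coevaluation $\cup$. By (P4), $h$ equals its own transpose, that is, $h_1\cup=h_2\cup$ and $\cap h_1=\cap h_2$. Let
\[
\rho(k)=(\cap\otimes\id_{X\otimes X})(\id_X\otimes k\otimes\id_X)(\id_{X\otimes X}\otimes\cup)
\]
be the rotation of $k\in\End(X\otimes X)$ by a quarter turn. The zigzag identities and naturality of the braiding give
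\begin{gather}
k_{12}\cup_{23}=\rho(k)_{23}\cup_{12}\ ,\qquad\cap_{12}k_{23}=\cap_{23}\rho(k)_{12}\ ,\label{eq:rho1}\\
\rho(1)=E\ ,\qquad\rho(E)=1\ ,\qquad\rho(R^{\pm1})=R^{\mp1}\ ,\label{eq:rho2}\\
\rho\big(h_1^ih_2^j\,k\,h_1^lh_2^r\big)=h_1^jh_2^r\,\rho(k)\,h_1^ih_2^l\ .\label{eq:rho3}
\end{gather}

\begin{lem}\label{lem:skein}
Consider a solution of (P0)--(P9) with $x\neq0$. Put $y=h_1M$, $S=h_1^2h_2R$ and $y'=yS^{-1}$. Then
\begin{gather}
x^2+x\delta=1\ ,\qquad y\cup=-x\cup\ ,\qquad\cap y=-x\cap\ ,\qquad y^2+xE=S\ ,\label{eq:y1}\\
S\cup=\cup\ ,\qquad\cap S=\cap\ ,\qquad yy'=y'y=1-xE\ ,\label{eq:y2}\\
\rho(y)=h_2\,y'\,h_1\ ,\qquad\rho(y')=h_1^{-1}y\,h_2^{-1}\ .\label{eq:y3}
\end{gather}
In terms of $\sfF(k)=\left(\begin{smallmatrix}x&\cap\\x\cup&k\end{smallmatrix}\right)$ one has $\sfF(y)^{-1}=\sfF(y')$, and therefore
\begin{equation}\label{eq:fg}
f^\varphi_{\varphi\varphi\varphi}=\diag(1,h_1^{-1})\,\sfF(y)\ ,\qquad g^\varphi_{\varphi\varphi\varphi}=\sfF(y')\diag(1,h_1)\ .
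\end{equation}
\end{lem}

\begin{proof}
Equation (P0) says that $\sfF(y)^2=\diag(1,S)$, which is \eqref{eq:y1}. It follows that $y$ commutes with $E$ and $S$, and this gives \eqref{eq:y2} and \eqref{eq:fg}. Since $1-xE$ has the inverse $1+x^{-1}E$, the morphism $y$ is invertible. By \eqref{eq:rho1}, equations (P6) and (P8) are equivalent to
\[
y\,h_2^{-1}\rho(M)=1-xE\qquad\text{and}\qquad\rho^{-1}(M)\,M=1-xE\ .
\]
Thus $\rho(M)=h_2y'$ and $\rho^{-1}(M)=y'h_1$. By \eqref{eq:rho3} these are the two equations \eqref{eq:y3}.
\end{proof}

Identify $X^*$ with $X$ so that $\ev_X=\cap$ and $\coev_X=\cup$. The other pair of duality maps of $\mcC$ then has the form $\widetilde{\ev}_X=\cap(\nu\otimes\id)$ and $\widetilde{\coev}_X=(\id\otimes\nu^{-1})\cup$ for some $\nu\in\operatorname{Aut}(X)$. On a self-dual simple summand of multiplicity one, $\nu$ is the Frobenius--Schur indicator of that summand.

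\begin{prp}\label{prp:reduction}
A solution of (P0)--(P9) with $h$ invertible extends to an orbifold datum if and only if $x\neq0$ and $\nu=\pm\id_X$. The extensions are given by
\begin{equation}\label{eq:psi}
\frac{\psi_\varphi^2}{\psi_\iota^2}=w:=\frac{\nu}{x}\ ,\qquad\phi^2\psi_\iota^2=\frac1{1+w^2}\ ,
\end{equation}
and they are all equivalent.
\end{prp}

\begin{proof}
By (P0) the morphisms $f$ are invertible, so (O2) and (O3) merely define $\bar\alpha$. Appendix~\ref{app} shows that (O4)--(O7) hold if and only if $x\neq0$, $\nu=\pm\id_X$ and $\psi_\varphi^2/\psi_\iota^2=\nu/x$. In that case $\dim X=\nu\delta$, and \eqref{eq:y1} gives
\begin{equation}\label{eq:w}
w^2=1+w\dim X\ .
\end{equation}
Since $\dim X$ is real, so is $w$. Condition (O8) consists of the two equations $1+w^2=(\phi\psi_\iota)^{-2}=2+w\dim X$, which agree by \eqref{eq:w}.
\end{proof}

\section{Solutions for simple objects}\label{sec:simple}

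Here we prove Theorem~\ref{thm:main}. By Section~\ref{sec:skein} we may assume that the simple object $X$ is self-dual. Fix duality maps $\cap,\cup$. Then $h$ is a scalar, $\nu$ is a sign, and $\delta=\nu\dim X$ is a non-zero real algebraic integer.

Write $X\otimes X=\one\oplus Y$. Every $k\in\End(X\otimes X)$ preserves this decomposition. If $\langle k\rangle$ denotes its value on $\one$, its quantum trace is
\begin{equation}\label{eq:trace}
\tr k=\delta\,\langle\rho(k)\rangle\ .
\end{equation}
In this section we abbreviate $k_1=k_{12}$ and $k_2=k_{23}$, and similarly on four strands.

\subsection{A cubic equation}

\begin{lem}\label{lem:reduced}
Equivalence classes of Fibonacci-type orbifold data with object $X$ are in bijection with triples $h,x\in\opC^\times$, $m\in\End(X\otimes X)$ satisfying the following equations, in which $\om=h^2$, $\tau=h^{-1}R$ and $m'=\om^{-1}m\tau^{-1}$:
\begin{gather}
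x^2+x\delta=1\ ,\quad\langle\tau\rangle=\om^{-2}\ ,\quad\langle m\rangle=-x\om^{-1}\ ,\quad m^2=\tau-x\om^{-2}E\ ,\tag{R1}\\
\rho(m)=m'\ ,\qquad\rho(m')=m\ ,\tag{R2}\\
\Pi:=m_1\tau_2m_1-m_2m_1m_2-x\om^{-2}E_2=0\ .\tag{R3}
\end{gather}
\end{lem}

\begin{proof}
Put $m=h^{-1}M$, so that $y=\om m$ and $y'=m'$. A $T$-compatible isomorphism between normalised data fixes $h$ and $M$, and hence $x$. It can rescale $n$ arbitrarily. So we may take $n=\cap$, and then (P2) and (P4) say that $u=xh^{-1}\cup$.

By the proof of Lemma~\ref{lem:skein}, (P0) is equivalent to (R1), and given this, (P6) and (P8) are equivalent to (R2). Equation (P9) is (R3). By \eqref{eq:rho1} and \eqref{eq:rho2}, equations (P1), (P3), (P5), (P7) say, in this order, that
\[
\langle\rho(\tau)\rangle=\om\ ,\qquad\rho(m')=m\ ,\qquad\langle\rho(m)\rangle=-x\ ,\qquad\rho(m)=m'\ .
\]
These follow from (R1) and (R2). Now apply Proposition~\ref{prp:reduction}.
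\end{proof}

We first evaluate $\Pi$ on $V=\mcC(X,X^{\otimes3})$. Identify $\End(X\otimes X)$ with $V$ by $k\mapsto k_{12}\cup_{23}$. By \eqref{eq:rho1}, the two actions of $l\in\End(X\otimes X)$ become
\begin{equation}\label{eq:action}
l_1(k)=lk\ ,\qquad l_2(k)=\rho^{-1}\big(l\,\rho(k)\big)\ .
\end{equation}

\begin{lem}\label{lem:K}
Assume (R1) and (R2). Then $\Pi$ annihilates $1,E,m\in V$. It annihilates $m'$ if and only if
\begin{equation}\tag{K1}
m-x\om^2m'=\om^2\tau^{-1}-x\om-xE\ .
\end{equation}
In that case also
\begin{equation}\tag{K2}
m'-x\om^2m=\om^3\tau-x\om E-x\ .
\end{equation}
\end{lem}

\begin{proof}
We have $mm'=\om^{-1}(1-xE)$ and $\rho^{\pm1}(\tau)=\om^{-1}\tau^{-1}$. Thus \eqref{eq:action} gives
\begin{align*}
m_2(1)&=-x\om^{-1}\ ,&\tau_2(1)&=\om^{-2}\ ,\\
m_2(E)&=m'\ ,&\tau_2(E)&=\om^{-1}\tau^{-1}\ ,\\
m_2(m)&=\om^{-1}(E-x)\ ,&\tau_2(m)&=\om^{-1}m'\ ,\\
m_2(m')&=\om^{-1}\tau^{-1}-x\om^{-2}\ ,&\tau_2(\tau)&=\om^{-1}E\ .
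\end{align*}
From these one finds
\[
{\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k&m_1\tau_2m_1(k)&m_2m_1m_2(k)&E_2(k)\\\hline
1&\om^{-2}(1-xE)&-x\om^{-2}(E-x)&\delta\\
E&-x\om^{-1}m'&-x\om^{-1}m'-x\om^{-2}&1\\
m&-x\om^{-2}(m'+E)&-x\om^{-2}(m'+E-x)&-x\\
m'&\om^{-3}m-x\om^{-1}m'&\om^{-1}\tau^{-1}-x\om^{-2}-x\om^{-3}(E-x)&-x\om^{-1}
\end{array}}
\]
The first three rows give $\Pi(k)=0$, and the last gives (K1). Applying $\rho$ to (K1) gives (K2).
\end{proof}

Using only (R1), we can write out (K1) and (K2) on the two summands of $X\otimes X$. On $\one$, equation (K2) holds identically and (K1) becomes
\begin{equation}\label{eq:unit}
(\om^2-1)(x-\om)(x+\om+\om^{-1})=0\ .
\end{equation}
On $Y$ we have $\tau=m^2$ and $m'=\om^{-1}m^{-1}$, and the two equations become
\begin{equation}\label{eq:cubics}
m^3+x\om\,m^2-x\om\,m-\om^2=0\ ,\qquad m^3+x\om^{-1}m^2-x\om^{-3}m-\om^{-4}=0\ .
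\end{equation}

This already disposes of the first two cases of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:cases12}
If $X$ is invertible, (R1)--(R3) have exactly two solutions. If $X$ is not invertible and there is a solution with $\om^2\neq1$, then $Y$ is invertible. If $Y$ is invertible, there are exactly two solutions.
\end{lem}

\begin{proof}
Let $X$ be invertible. Then $\delta=\pm1$ and $\rho$ is multiplication by $\delta$. So $R$ is a scalar with $R^2=\delta$. By (R1) we have $m=-x\om^{-1}$ and $m'=-x$, and (R2) means $\om=\delta$. Then $\langle\tau\rangle=\om^{-2}$ forces $h=R$. With these values, both roots $x$ of $x^2+x\delta=1$ solve (R1) and (R2), and (R3) holds by Lemma~\ref{lem:K}.

Now let $Y\neq0$ and $z:=\om^2\neq1$. The number $x$ is real, and $\om$ is a root of unity because $\om^{-3}=\langle R^2\rangle=\theta_X^2$. Hence \eqref{eq:unit} gives $x=-\om-\om^{-1}$. The equations \eqref{eq:cubics} on $Y$ factor as
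\[
(m-z)(m^2-m+1)=0\ ,\qquad(m-1)\big((zm)^2-zm+1\big)=0\ .
\]
If a root of $m^2-m+1$ solved the second equation, $z$ would be a primitive third root of unity. Then $x^2=1$ and $\delta=0$, which is impossible. So $m=z$ on $Y$. For a simple object $W\not\cong X$, the operators $E_1,E_2$ vanish on $\mcC(W,X^{\otimes3})$, and $\Pi$ acts there as $z^4-z^3\neq0$. Therefore $X^{\otimes3}$ is a multiple of $X$. This implies
\[
\FPdim(X)^2=\delta^2=x^2+x^{-2}-2\ .
\]
The second cubic shows that $z^2$ is a primitive sixth root of unity. So $x^2=2\pm\sqrt3$ and $\delta^2=2$, and $Y$ is invertible.

If $Y$ is invertible, $X$ generates one of the categories $\mcI_{\zeta,\epsilon}$ \cite[App.\,B]{DGNO}. The last claim is then \cite[Thm.\,5.1]{MR2}, which was stated in the introduction.
\end{proof}

\subsection{The remaining fusion rules}

In this subsection we fix a solution with $Y\neq0$ and $\om=\pm1$. Put $\xi=\om x$ and $D=\om\delta$, so that $D=\xi^{-1}-\xi$. Both equations \eqref{eq:cubics} become
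\begin{equation}\label{eq:mu}
(m-1)(m-\mu)(m-\mu^{-1})=0\quad\text{on }Y\ ,\qquad\text{where}\quad\mu+\mu^{-1}=-1-\xi\ .
\end{equation}
Since $D$ is a non-zero algebraic integer, $\xi\notin\{1,-1,-3\}$. In other words, $\mu^4\neq1$. So $Y=Y_0\oplus Y_+\oplus Y_-$, with $m$ acting as $1,\mu,\mu^{-1}$ on the three summands. Let $P_0,P_\pm$ be the corresponding projectors.

We have $\theta_X^2=\om$, so $\tau^2$ acts on a simple summand $Z$ of $X\otimes X$ as $\theta_Z^{-1}$. Hence the twist is $1$ on $Y_0$ and $\mu^{\mp4}$ on $Y_\pm$. The objects $Y_\pm$ are not both zero. Otherwise $\tau=1$, and $E=\rho(\tau)=\om\tau^{-1}$ would be invertible.

\begin{lem}\label{lem:five}
Let $W$ be simple. Let $N$ be a subquotient of $\mcC(W,X^{\otimes3})$, with respect to the operators $m_i$ and $E_i$, on which $E_1=E_2=0$. On $N$ the operators $m_1,m_2$ are conjugate, and
\[
m_1^5=m_2^5=\theta_X/\theta_W\ .
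\]
An eigenspace of $m_1$ for an eigenvalue other than $1$ has dimension at most $\frac12\dim N$.
\end{lem}

\begin{proof}
Let $H=\tau_1\tau_2\tau_1$. Its square is a multiple of the inverse full twist, namely $H^2=\om^{-3}\theta_X^3/\theta_W=\theta_X/\theta_W$. The braiding is natural and $m$ commutes with $\tau$, so conjugation by $H$ exchanges $m_1$ and $m_2$. On $N$ we have $\tau_i=m_i^2$, and (R3) reads
\begin{equation}\label{eq:ico}
m_1m_2^2m_1=m_2m_1m_2\ .
\end{equation}
Therefore $H=m_1m_2m_1m_2m_1$. Conjugating by $H$ gives $H=m_2m_1m_2m_1m_2$, and so $H^2=(m_2m_1)^5$. By \eqref{eq:ico}, $m_2m_1=(m_1m_2)^{-1}m_2(m_1m_2)$. This proves $m_2^5=H^2$.

If the $\lambda$-eigenspace of $m_1$ has dimension greater than $\frac12\dim N$, it meets that of $m_2$. Then \eqref{eq:ico} gives $\lambda=1$.
\end{proof}

\begin{prp}\label{prp:necessary}
The object $X$ is as in case 3 or case 4 of Theorem~\ref{thm:main}. In case 3, $\mu$ is a primitive $8$th root of unity. In case 4 it is a primitive $10$th root of unity, and $Y_0=0$.
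\end{prp}

\begin{proof}
\emph{Step 1: the order of $\mu$.} Suppose that $X^{\otimes3}$ has a simple summand $W$ with $\theta_W\neq\theta_X$. By Lemma~\ref{lem:five}, $m_1$ has no eigenvalue $1$ on $\mcC(W,X^{\otimes3})$, and $\mu,\mu^{-1}$ occur with equal multiplicity. Hence $\mu^5=\mu^{-5}=\theta_X/\theta_W=-1$.

If there is no such $W$, the double braiding of $Y_\pm$ with $X$ is the scalar $\mu^{\pm4}$. The double braiding of $Y_\pm$ with $X\otimes X$ is then $\mu^{\pm8}$. Since $X\otimes X$ contains $\one$, this gives $\mu^8=1$. Thus one of the following holds.
\begin{itemize}
\item[(A)] $\mu$ has order $8$, and all simple summands of $X^{\otimes3}$ have twist $\theta_X$.
\item[(B)] $\mu$ has order $10$.
\end{itemize}
In both cases $\mu^5\neq1$. By Lemma~\ref{lem:five}, a simple object $W\not\cong X$ with $\theta_W=\theta_X$ therefore does not occur in $Y_\pm\otimes X$.

\medskip\noindent
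\emph{Step 2: quantum dimensions.} By \eqref{eq:trace}, (R1) and (R2), both $m$ and $m^{-1}=\om m'$ have trace $\xi(1-D)$ on $Y$. Also $\dim Y=D^2-1$. It follows that
\[
\dim Y_+=\dim Y_-=\frac{(D-1)(D+1+\xi)}{3+\xi}\ .
\]
In case (A) we have $(1+\xi)^2=2$, so $D=2$ and $\dim Y_\pm=1$. In case (B) we have $\xi^2+3\xi+1=0$, so $D=-3-2\xi$, $D^2=5$ and $\dim Y_\pm=2$. In particular both $Y_+$ and $Y_-$ are non-zero.

\medskip\noindent
\emph{Step 3: $Y_\pm$ are simple.} Let $\mcA\subset V=\End(X\otimes X)$ be the span of $1,E,m,m'$. It equals the span of $E,P_0,P_+,P_-$. So it is a subalgebra, and it is stable under $\rho$. By \eqref{eq:action} it is stable under $m_i$ and $E_i$, and it contains the images $\opC E$ and $\opC1$ of $E_1$ and $E_2$. By Lemma~\ref{lem:five}, $m_1^5=1$ on $V/\mcA$.

For $k\in V$, the vector $P_\pm k$ lies in the $\mu^{\pm1}$-eigenspace of $m_1$. It therefore lies in $\mcA$ and is a multiple of $P_\pm$. Thus $\mcC(X\otimes X,Y_\pm)$ is one-dimensional. The objects $Y_\pm$ are hence simple and non-isomorphic, and $X$ occurs exactly once in $Y_\pm\otimes X$. They are self-dual because the transpose $\rho^2$ is the identity on $\mcA$. Together with Step 1 we obtain
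\begin{equation}\label{eq:equal}
Y_+\otimes X\cong Y_-\otimes X\ .
\end{equation}

In the next two steps we use the convolution $k*l=\rho^{-1}(\rho(k)\rho(l))$. Its diagram consists of $k$ and $l$ placed side by side, with neighbouring legs joined. So if $k$ factors through an object $Z$ and $l$ through $Z'$, then $k*l$ factors through $Z\otimes Z'$.

\medskip\noindent
\emph{Step 4: case (A).} By Steps 1 and 3, $Y_\pm\otimes X\cong X$, and so $Y_\pm$ are invertible. The morphism $\rho(P_\pm)$ is a composite of two isomorphisms $X\otimes X\to X\otimes Y_\pm\otimes X\to X\otimes X$. Hence $P_+*P_-$ is a non-zero element of $\mcA$, with image isomorphic to $Y_+\otimes Y_-$. The image of an element of $\mcA$ is a sum of some of the objects $\one,Y_0,Y_+,Y_-$. As $Y_+\otimes Y_-$ is simple and different from $\one,Y_+,Y_-$, we get $Y_0\cong Y_+\otimes Y_-$. The twists of $Y_0,Y_+,Y_-$ are $1,-1,-1$, and $\theta_X^4=\om^2=1$. This is case 3.

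\medskip\noindent
\emph{Step 5: $Y_0=0$ in case (B).} Comparing the values on the four summands of $X\otimes X$ gives
\[
(3+\xi)P_0=m+\om m'+(1+\xi)(1+\om E)\ .
\]
So $\rho(P_0)=\om P_0$, and
\[
P_0*(\tau-1)=\rho^{-1}\big(\om P_0(\om\tau^{-1}-E)\big)=\om P_0\ .
\]
Since $\tau-1$ factors through $Y_+\oplus Y_-$, the object $Y_0$ is a summand of $Y_0\otimes(Y_+\oplus Y_-)$.

On the other hand, Step 1 shows that the twist of $Y_0\otimes X$ is the scalar $\theta_X$. Thus $Y_0$ has trivial double braiding with $X$, and hence with $Y_\pm$. The twist of $Y_0\otimes Y_\pm$ is then $\mu^{\mp4}\neq1$, while that of $Y_0$ is $1$. So $Y_0=0$.

\medskip\noindent
\emph{Step 6: Frobenius--Perron dimensions in case (B).} Now every simple summand $W\not\cong X$ of $X^{\otimes3}$ has $\theta_W=-\theta_X$. Let $K$ be a simple object which does not occur in $X\otimes X$. On $\mcC(K,X^{\otimes4})$ we then have $(\tau_1\tau_2)^3=(\tau_2\tau_3)^3=-1$, and in particular $\tau_2\tau_1^2\tau_2=-\tau_1^{-2}$. The full twist braid on four strands acts as
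\[
(\tau_1\tau_2)^3\,\tau_3\,(\tau_2\tau_1^2\tau_2)\,\tau_3=\tau_3^2\tau_1^{-2}\ .
\]
By symmetry it also acts as $\tau_1^2\tau_3^{-2}$, so $\tau_1^4=\tau_3^4$. On the subspace $\mcC(K,Y_+\otimes Y_-)$ these two operators are $\mu^8$ and $\mu^{-8}$, which differ. So $K$ does not occur in $Y_+\otimes Y_-$. Neither does $\one$, by Step 3.

By Step 2, $Y_+\otimes Y_-$ is therefore a sum of two objects from $\{Y_+,Y_-\}$. By \eqref{eq:equal}, $Y_+$ and $Y_-$ have the same Frobenius--Perron dimension, which must then be $2$. This is case 4.
\end{proof}

\subsection{Construction of the new solutions}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prp}\label{prp:exist}
Equations (R1)--(R3) have exactly two solutions if $X$ is as in case 3 of Theorem~\ref{thm:main}, and exactly one if $X$ is as in case 4.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:cases12} every solution has $h^4=1$, and then (R1) gives $h=\langle R\rangle$. So we define $h=\langle R\rangle$ and $\tau=h^{-1}R$. We first determine the eigenvalues of $\tau$.

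\medskip\noindent
\emph{Eigenvalues in case 3.} Here $\om=h^2=\theta_X^2=\pm1$, and $\tau^2$ is the inverse twist of $X\otimes X$. The four summands fix $X$, so they have quantum dimension $1$. The values of $\tau$ on them are $1,\pm1,\pm i,\pm i$, with independent signs. By \eqref{eq:trace} their sum is $D=\om\delta=\pm2$. Hence $D=2$, and after possibly exchanging $Y_\pm$ the values are $1,1,i,-i$. Let $\mu$ be either square root of $i$.

\medskip\noindent
\emph{Eigenvalues in case 4.} Since $\FPdim(X)^2=5$, the category generated by $X$ is weakly integral. Summands of even powers of $X$ thus have $\dim=\FPdim\in\opZ$, and summands of odd powers have $\FPdim\in\sqrt5\,\opZ$, see \cite[Secs.\,3.5, 9.5, 9.6]{EGNO}. So $\delta^2=5$ and $\dim Y_\pm=2$. Moreover $Y_\pm\otimes X\cong X\oplus W_\pm$, with $W_\pm\not\cong X$ simple and $\dim W_\pm=\dim X$.

We use the standard derivation of the Kauffman skein relation, cf.\ \cite{TW}. The algebra $\End(X\otimes X)$ is three-dimensional, so there are linear relations among $1,E,R,R^{-1}$. The space of these relations is stable under the involution \eqref{eq:rho2}, and $1,E$ are independent. Hence
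\[
R+\om R^{-1}=\kappa(1+\om E)
\]
for some sign $\om$ and some $\kappa\in\opC$. Let $r_\pm$ be the values of $R$ on $Y_\pm$. By \eqref{eq:trace}, $h+2(r_++r_-)=\delta h^{-1}$. As $h,r_\pm$ are roots of unity and $|\delta|<3$, we have $r_+\neq r_-$. So $r_++r_-=\kappa$ and $r_+r_-=\om$. With $D=\om\delta$ we obtain
\[
2\kappa=\delta h^{-1}-h\ ,\qquad\kappa(1+D)=h+\om h^{-1}\ .
\]
Eliminating $\kappa$ gives $(3+D)(h^2-\om)=0$, so $\om=h^2$. Thus $\tau$ has values $1,\eta,\eta^{-1}$ with $1+2(\eta+\eta^{-1})=D=\pm\sqrt5$. Hence $\eta$ is a primitive fifth root of unity. This is the specialisation of the Kauffman relation studied by Jones \cite{Jo}. Let $\mu=-\eta^3$, the only square root of $\eta$ of order $10$.

\medskip\noindent
\emph{The candidates.} By Proposition~\ref{prp:necessary} and \eqref{eq:mu}, the only possible solutions are
\begin{equation}\label{eq:solution}
h=\langle R\rangle\ ,\qquad x=-h^2(1+\mu+\mu^{-1})\ ,\qquad
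m=\begin{cases}1+\mu+\mu^{-1}&\text{on }\one\ ,\\1&\text{on }Y_0\ ,\\\mu^{\pm1}&\text{on }Y_\pm\ ,\end{cases}
\end{equation}
with $\mu$ as above and $Y_0=0$ in case 4. We have $\xi=\om x=-1\mp\sqrt2$ in case 3 and $\xi=-(3+D)/2$ in case 4. In both cases $\xi^2+\xi D=1$, and (R1) follows.

Equations \eqref{eq:unit} and \eqref{eq:cubics} hold by construction, so (K1) and (K2) hold. Call their right hand sides $L_1$ and $L_2$. Then
\[
(1-x^2)\,m=L_1+xL_2\ ,\qquad(1-x^2)\,m'=L_2+xL_1\ .
\]
Since $\rho$ exchanges $L_1$ and $L_2$, and $x^2\neq1$, this proves (R2). The elements $1,E,m,m'$ span $V$, so $\Pi$ vanishes on $V$ by Lemma~\ref{lem:K}. In case 3 we have $X^{\otimes3}\cong X^{\oplus4}$, and (R3) is proved.

\medskip\noindent
\emph{The rest of (R3) in case 4.} It remains to evaluate $\Pi$ on the two-dimensional space $N=\bigoplus_{W\not\cong X}\mcC(W,X^{\otimes3})$, where $W$ runs over the simple objects. The partial trace of $\tau$ is the sign $\nu\om$, so the quantum trace of $\tau_1\tau_2$ is $\dim X$. On $V$, the operator $\tau_1\tau_2$ permutes the lines through the basis vectors $1,\tau,E$ cyclically, so its trace there is zero. Hence its trace on $N$ is $1$.

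Put $t=\mu+\mu^{-1}$, so that $t^2=t+1$. On $N$, each $\tau_i$ has determinant $1$ and trace $\eta+\eta^{-1}=t-1$. The Cayley--Hamilton identity and its polarisation give
\begin{align*}
H:=\tau_1\tau_2\tau_1&=\tau_1-\tau_2^{-1}=\tau_1+\tau_2-(t-1)\ ,\\
\tau_1\tau_2+\tau_2\tau_1&=(t-1)(\tau_1+\tau_2)+(t-1)\ .
\end{align*}
So $H+\tau_1\tau_2+\tau_2\tau_1=t(\tau_1+\tau_2)$. On $N$ we also have $tm_i=\tau_i+1$ and $(\tau_2+1)^2=t^2\tau_2$. Therefore
\[
t^3\,\Pi=(t-1)(H+\tau_1\tau_2+\tau_2\tau_1)-\tau_1-\tau_2=0\ .\qedhere
\]
\end{proof}

\begin{rem}
All these orbifold data are simple. Indeed, inserting \eqref{eq:psi} and \eqref{eq:w} into the formula of \cite[Prop.\,3.3]{MR2} gives
\[
\dim\mcC_\opA(A,A)=\phi^4\sum_{a,b,d,p}\psi_b^2\psi_d^2\,\dim{}_at_{pd}\,\dim{}_pt_{ba}=1\ .
\]
The derivation of that formula uses only the form of $A$. By \cite[Thm.\,3.17]{MR1}, in the normalisation of \cite[Sec.\,3]{MR2}, $\mcC_\opA$ is a modular fusion category with
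\[
\Dim\mcC_\opA=\frac{\Dim\mcC}{\phi^8(\psi_\iota^4+\psi_\varphi^4)^2}=(1+w^2)^2\Dim\mcC\ .
\]
This equals $128(3\pm2\sqrt2)$ for the two data in a product of Ising categories. It takes the values $90(7\pm3\sqrt5)$ for $\mcC(so(5),2)$ and its Galois conjugates.
\end{rem}

\section{Arbitrary objects in Ising categories}\label{sec:Ising}

In this section we prove Theorem~\ref{thm:Ising}. When $X$ is not simple, $h$ need not be a scalar and Lemma~\ref{lem:K} is not available. We pass to a fusion category instead and study its Drinfeld centre.

\subsection{The associated fusion category}

The following lemma is an instance of the correspondence of Morrison and Penneys \cite{MP} between enriched monoidal categories and central functors. We write $\mcC^{\mathrm{rev}}$ for $\mcC$ with the inverse braiding.

\begin{lem}\label{lem:F}
Let $X\neq0$ be an object of a ribbon fusion category $\mcC$. A solution of (P0)--(P9) with $h$ invertible and $x\neq0$ defines a fusion category $\mcF\supset\mcC$ with the following properties.
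\begin{enumerate}
\item The inclusion lifts to a braided functor $\mcC^{\mathrm{rev}}\to\mcZ(\mcF)$.
\item There is an object $\varphi$ with $\varphi\otimes\varphi\cong\one\oplus(\varphi\otimes X)$ such that the objects $U$ and $\varphi\otimes U$, for $U\in\mcC$ simple, are the distinct simple objects of $\mcF$.
\end{enumerate}
Its global dimension is $(1+x^{-2})\Dim\mcC$. Conversely, every fusion category with properties 1 and 2 yields such a solution.
\end{lem}

\begin{proof}
As a linear category let $\mcF=\mcC\oplus\mcC$, and write $bU$ for the copy of $U$ in the summand $b\in\{\iota,\varphi\}$. Put
\[
bU\otimes cU'=\bigoplus_aa\,({}_at_{bc}\otimes U\otimes U')\ .
\]
The associator $bU\otimes(cU'\otimes dU'')\to(bU\otimes cU')\otimes dU''$ first moves $U$ past ${}_pt_{cd}$ with the inverse braiding and then applies $f^a_{bcd}$. In the pentagon axiom, naturality of the braiding separates the $U$-strands from the $t$-strands, and what remains is \eqref{eq:pentagon}. By the normalisation of $f$, the objects $\iota U$ form a copy of $\mcC$ containing the unit. The inverse braiding $U\otimes U'\to U'\otimes U$ defines their half-braidings.

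Let $\varphi=\varphi\one$. By \eqref{eq:fg}, the projection and inclusion of the summand $\one$ of $\varphi\otimes\varphi$ satisfy both zigzag identities up to the factor $x$. So $\varphi$ is self-dual with squared norm $x^{-2}$. This gives rigidity and the global dimension.

Conversely, fix an isomorphism $\varphi\otimes\varphi\cong\one\oplus(\varphi\otimes X)$, and use the half-braidings to move objects of $\mcC$ to the right of $\varphi$. This brings the tensor product and the associator into the above form. The scalar $x$ is a zigzag of the self-dual simple object $\varphi$, so it is non-zero.
\end{proof}

\begin{rem}\label{rem:E8}
Consider the modules over the $E_8$ algebra in $\mcC(sl(2),28)$ \cite{KO}. Their even part has properties 1 and 2, where $\mcC$ is a Fibonacci category and $X$ is the sum of its two simple objects. Both summands have indicator $1$, so Proposition~\ref{prp:reduction} gives an orbifold datum. Here $\FPdim(X)^2$ is irrational. Simplicity of $X$ is therefore needed for the last assertion of Theorem~\ref{thm:main}.
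\end{rem}

\subsection{Three Gauss sums}

Suppose that $\mcI_{\zeta,\epsilon}$ contains an orbifold datum of Fibonacci type with object
\[
X=\one^{\oplus a}\oplus\eps^{\oplus b}\oplus\sigma^{\oplus c}\ .
\]
In this subsection and the next we use the notation $K=\opQ(\sqrt2)$, $p=a+b$ and
\begin{gather*}
s=s_\one=p+c\sqrt2\ ,\qquad s_\eps=p-c\sqrt2\ ,\qquad s_\sigma=a-b\ ,\\
\Delta=\sqrt{s^2+4}\ ,\qquad u_j=\frac{s_j}{\sqrt{s_j^2+4}}\ ,\qquad(u,v,t)=(u_\one,u_\eps,u_\sigma)\ .
\end{gather*}
In the category $\mcF$ of Lemma~\ref{lem:F} we have $d:=\FPdim\varphi=(s+\Delta)/2$ and $1+d^2=d\Delta$. In particular $\Delta$ lies in a cyclotomic field \cite[Cor.\,8.53]{ENO}.

\begin{prp}\label{prp:moments}
There are a primitive $16$th root of unity $\theta$, a sign $\nu_\varphi$, and finitely many roots of unity $\theta_Z$ with totally positive weights $q_Z\in K$, such that the sums $G_k=\sum_Zq_Z\theta_Z^k$ satisfy
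\begin{align*}
G_0&=4-u^2-v^2-2t^2\ ,\\
G_1&=-(u^2-v^2)-2\theta^{-1}(u+t^2)\ ,\\
G_2&=-(u^2+v^2)-2\theta^{-2}t^2-(1+\theta^{-2})(2u-4\nu_\varphi/\Delta)\ .
\end{align*}
\end{prp}

\begin{proof}
We may twist the category and the datum by a field automorphism of $\opC$. So assume $\dim\sigma=\sqrt2$. By \eqref{eq:w}, $w^2=d^{\pm2}$. The numbers $d^2$ and $d^{-2}$ are Galois conjugate over $\opQ$. This is clear if $d\notin K$, and if $d\in K$ it holds because $d$ is a unit. After a further twist we may thus assume $\Dim\mcF=4(1+d^2)=\FPdim\mcF$. Then $\mcF$ has a spherical structure with positive dimensions \cite[Prop.\,8.23]{ENO}, which we use from now on.

The centre $\mcZ(\mcF)$ contains a braided Ising category $\mcI$. It is modular, and the twist $\theta$ of its object $\sigma$ is a primitive $16$th root of unity \cite[App.\,B]{DGNO}. By M\"uger's factorisation theorem \cite{Mug}, $\mcZ(\mcF)\simeq\mcI\boxtimes\mcD$ with $\mcD$ modular. We compute the Gauss sums $\Gamma_k=\sum_Z\theta_Z^k(\dim Z)^2$ of $\mcD$ and then subtract the contribution of six simple objects.

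By \cite[Thm.\,4.1]{NS}, every spherical fusion category $\mcF$ satisfies
\[
\Gamma_k(\mcZ(\mcF))=\Dim\mcF\cdot\sum_{U\text{ simple}}\nu_k(U)\dim U\qquad(k\geq1)\ ,
\]
where $\nu_k$ is the $k$th Frobenius--Schur indicator. For $k=0,1,2$ the values of $\Gamma_k(\mcI)$ are $4$, $2\theta$ and $2(1+\theta^2)$. Applied to $\mcI$ itself, the formula gives $\sum_j\nu_2(j)\dim j=|1+\theta^2|^2$, where $j\in\{\one,\eps,\sigma\}$. The tensor functor $\mcF\boxtimes\mcI\to\mcF$ preserves the positive spherical structures. So $\nu_2(\varphi\otimes j)=\nu_\varphi\,\nu_2(j)$ with $\nu_\varphi=\nu_2(\varphi)$, cf.\ \cite[Sec.\,2.4]{SWY}. Since $\Dim\mcF=4d\Delta$ and $\Gamma_0(\mcZ(\mcF))=(\Dim\mcF)^2$, we obtain
\begin{equation}\label{eq:Gauss}
\begin{gathered}
\Gamma_0(\mcD)=4d^2\Delta^2\ ,\qquad\Gamma_1(\mcD)=2\theta^{-1}d\Delta\ ,\\
\Gamma_2(\mcD)=2(1+\theta^{-2})(1+\nu_\varphi d)\,d\Delta\ .
\end{gathered}
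\end{equation}

Next we use \cite[Thms.\,2.5, 2.13]{Os2}. For a commutative Grothendieck ring these say the following. The simple objects of $\mcZ(\mcF)$ whose underlying object contains $\one$ are in bijection with the characters $\chi$ of the ring. The object $B_\chi$ is determined by $\chi(B)=S_{B,B_\chi}/\dim B_\chi$ for all $B\in\mcZ(\mcF)$, where $S$ is the unnormalised $S$-matrix. It has twist $1$ and dimension $\Dim\mcF/\sum_U|\chi(U)|^2$.

In our case there are six characters. Each restricts on $\mcI$ to $S_{-,j}/\dim j$ for some $j\in\{\one,\eps,\sigma\}$, and sends $\varphi$ to a root $\lambda$ of $\lambda^2=1+s_j\lambda$. For such a character,
\[
\sum_U|\chi(U)|^2=\frac{4(1+\lambda^2)}{(\dim j)^2}\ ,\qquad\frac1{1+\lambda^2}=\frac{1\mp u_j}{2}\ .
\]
Hence $B_\chi=j\boxtimes A_j^\pm$, where $A_j^\pm\in\mcD$ has twist $\theta_j^{-1}$ and dimension $\frac12d\Delta(1\mp u_j)\dim j$. The six objects $A_j^\pm$ are distinct, because the $B_\chi$ are distinct and so are the three twists $\theta_j$.

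Let $Z$ be any other simple object of $\mcD$. Its underlying object contains no $j$, since otherwise $j\boxtimes Z$ would be one of the $B_\chi$. So it has the form $\varphi\otimes U_Z$ with $U_Z\in\mcI$. The weight
\[
q_Z=\frac{2(\dim Z)^2}{d^2\Delta^2}=\frac{2(\dim U_Z)^2}{s^2+4}
\]
is a totally positive element of $K$. Summing over these $Z$ gives
\[
G_k=\frac{2\,\Gamma_k(\mcD)}{d^2\Delta^2}-\sum_j\theta_j^{-k}(\dim j)^2(1+u_j^2)\ .
\]
The claim follows on inserting \eqref{eq:Gauss} and $2/(d\Delta)=1-u$.
\end{proof}

\subsection{Bounding the multiplicities}

\begin{prp}\label{prp:bound}
The object $X$ is one of $\one$, $\eps$, $\sigma$, $\one\oplus\eps$.
\end{prp}

\begin{proof}
Work in a cyclotomic field containing $\Delta$, $\theta$ and all $\theta_Z$. Let $\gamma$ be the automorphism which raises roots of unity of $2$-power order to the ninth power and fixes those of odd order. It fixes $K$ and sends $\theta$ to $-\theta$. So it has even order $r$, and $\gamma\Delta=\pm\Delta$. Consider the $K$-linear projections
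\[
\pi_\pm=\frac1r\sum_{i=0}^{r-1}(\pm\gamma)^i\ .
\]
For a root of unity $z$, let $o(z)$ be the largest power of $2$ dividing its order. If $o(z)\leq8$ then $\gamma z=z$, and if $o(z)=16$ then $\gamma z=-z$. If $o(z)\geq32$, the $\gamma^2$-orbit of $z$ contains $-z$, so $\pi_\pm z=0$. Split the set of indices $Z$ into $J_8$, $J_{16}$ and $J_{32}$ according to whether $o(\theta_Z)$ is at most $8$, equal to $16$ or equal to $32$, and a remainder. Then
\begin{equation}\label{eq:proj}
\begin{aligned}
\pi_+G_1&=\sum_{J_8}q_Z\theta_Z\ ,&\pi_-G_1&=\sum_{J_{16}}q_Z\theta_Z\ ,\\
\pi_+G_2&=\sum_{J_8\cup J_{16}}q_Z\theta_Z^2\ ,\qquad&\pi_-G_2&=\sum_{J_{32}}q_Z\theta_Z^2\ .
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Case $\gamma\Delta=\Delta$.} Here $\pi_+G_1=-(u^2-v^2)$, $\pi_-G_1=-2\theta^{-1}(u+t^2)$ and $\pi_+G_2=G_2$. Note that $u^2\geq v^2$.

Let $J$ be a set of indices with total weight $Q$, and write $\sum_Jq_Z\theta_Z=Q'z$ with $Q'\geq0$ and $|z|=1$. Then
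\[
\sum_Jq_Z(\theta_Z-z)^2=\sum_Jq_Z\theta_Z^2-Q'z^2+(Q-Q')z^2\ ,\qquad\sum_Jq_Z|\theta_Z-z|^2=2(Q-Q')\ .
\]
Hence $\big|\sum_Jq_Z\theta_Z^2-Q'z^2\big|\leq3(Q-Q')$. Adding these estimates for $J_8$ and $J_{16}$ gives
\[
\big|G_2-(u^2-v^2)-2\theta^{-2}(u+t^2)\big|\ \leq\ 3\big(G_0-(u^2-v^2)-2(u+t^2)\big)\ .
\]
Take the imaginary part on the left and use $|\operatorname{Im}\theta^{-2}|=1/\sqrt2$. This yields
\begin{equation}\label{eq:ineq1}
\sqrt2\,(u+t^2-\Delta^{-1})\ \leq\ 3\,(2-u-u^2-2t^2)\ .
\end{equation}
The left hand side increases with $s$ and $t^2$, and the right hand side decreases. The inequality fails at the following points:
\[
\begin{array}{c|ccc}
(s,t^2)&(4,0)&(1+\sqrt2,\,1/5)&(2,\,1/2)\\\hline
\text{left hand side}&>0.94&>0.92&>0\\
\text{right hand side}&<0.92&<0.72&<0
\end{array}
\]
If $a\neq b$ then $t^2\geq1/5$, so $s<1+\sqrt2$. The last column excludes $\one^{\oplus2}$ and $\eps^{\oplus2}$, which leaves $\one$ and $\eps$. If $a=b$ then $s<4$, so $X$ is one of $\sigma$, $\one\oplus\eps$, $\sigma^{\oplus2}$, $\one\oplus\eps\oplus\sigma$.

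For $X=\sigma^{\oplus2}$, the objects $\one$, $\eps$ and $U=\varphi\otimes\sigma$ span a pivotal fusion category of rank three with $U\otimes U\cong\one\oplus\eps\oplus U^{\oplus4}$. By Ostrik's classification \cite[Thm.\,1.1]{Os2}, the multiplicity of $U$ in such a fusion rule is at most $2$. For $X=\one\oplus\eps\oplus\sigma$, the number $\Delta^2=10+4\sqrt2$ has norm $68$, which is not a square in $K$. Then $K(\Delta)$ is not normal over $\opQ$, and $\Delta$ is not cyclotomic. So only the four listed objects remain.

\medskip\noindent
\emph{Case $\gamma\Delta=-\Delta$.} We show that this case does not occur. The automorphism $\gamma$ is a square and acts non-trivially on the quartic field $K(\Delta)$. So this field is cyclic over $\opQ$. If $\gamma'$ generates its Galois group, then $\Delta\cdot\gamma'\Delta$ changes sign under $\gamma'$ and lies in $\sqrt2\,\opQ$. Thus the norm
\[
(p^2+2c^2+4)^2-8p^2c^2
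\]
of $\Delta^2$ is twice a square. Its $2$-adic valuation is $0$ if $p$ is odd, and $2$ if $p$ is even and $c$ is odd. For $p$ and $c$ even, it is $4$ if $4\mid p$, and $6$ if $4\nmid p$ and $4\mid c$. Hence $p\equiv c\equiv2\pmod4$, and in particular $s>4$.

Let $\alpha=\sin\frac\pi8$ and $\beta=\cos\frac\pi8$, so that $\{|\operatorname{Re}\theta|,|\operatorname{Im}\theta|\}=\{\alpha,\beta\}$. Since $\gamma u=-u$, we have
\[
|\pi_+G_1|=|u^2-v^2+2u\theta^{-1}|\geq2u\,|\operatorname{Im}\theta|\ ,\qquad|\pi_-G_2|=4\,|\operatorname{Re}\theta|\,(u-2\nu_\varphi/\Delta)\ .
\]
By \eqref{eq:proj},
\begin{equation}\label{eq:ineq2}
4-u^2-v^2\ \geq\ G_0\ \geq\ |\pi_+G_1|+|\pi_-G_2|\ \geq\ 2\beta u+4\alpha(u-2/\Delta)\ .
\end{equation}
In the last step we used that exchanging $\alpha$ and $\beta$ increases the bound by $2(\beta-\alpha)(s-4)/\Delta>0$.

The right hand side of \eqref{eq:ineq2} increases with $s$. For $s\geq12$ it exceeds $3.08$, while the left hand side is less than $3.03$. So $(p,c)$ is $(2,2)$, $(6,2)$ or $(2,6)$. In the last two cases $s>8$ and $|s_\eps|>3$. The right hand side then exceeds $2.9$, while the left hand side is less than $2.4$.

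Finally let $p=c=2$. Then $u=\beta$ and $2/\Delta=|v|=\alpha$, so $G_0=3-2t^2$ is rational and at most $3$. Since $|\pi_+G_1|\geq2\beta-(\beta^2-\alpha^2)>1$, we need $|\pi_-G_2|<2$. The possible values of $4|\operatorname{Re}\theta|(\beta-\nu_\varphi\alpha)$ are $2$ and $2\sqrt2\pm2$. Hence
\[
\Big|\sum_{J_{32}}q_Z\theta_Z^2\Big|^2=(2\sqrt2-2)^2\ .
\]
Apply an automorphism of the cyclotomic field with $\sqrt2\mapsto-\sqrt2$. It commutes with complex conjugation, and the weights stay positive with the same total $G_0$. We obtain $2\sqrt2+2\leq3$, a contradiction.
\end{proof}

\subsection{The object $\one\oplus\eps$}

For the three simple objects, Theorem~\ref{thm:Ising} is contained in Theorem~\ref{thm:main}. The next proposition finishes its proof.

\begin{prp}
In $\mcI_{\zeta,\epsilon}$ there are exactly two equivalence classes of Fibonacci-type orbifold data with object $X=\one\oplus\eps$.
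\end{prp}

\begin{proof}
The object $\eps$ generates the category of super vector spaces, with $\dim\eps=1$. Both summands of $X$ have indicator $1$. So $\nu=\id_X$, $\delta=2$ and $x=-1\pm\sqrt2$.

The integer spin part of $\mcC(sl(2),6)$ has the properties in Lemma~\ref{lem:F}, with $\eps$ and $\varphi$ the objects of Dynkin labels $6$ and $2$. By Proposition~\ref{prp:reduction} it gives an orbifold datum for one value of $x$. Galois conjugation gives one for the other value. The two are inequivalent because $w=1/x$ differs.

It remains to show that $x$ determines the datum. Choose a homogeneous basis $e_0,e_1$ of $X$ with $\cup=e_0\otimes e_0+e_1\otimes e_1$, and write $h=\diag(\lambda_0,\lambda_1)$. We use Lemma~\ref{lem:skein}. The equation $S\cup=\cup$ gives $\lambda_0^3=1$ and $\lambda_1^3=-1$.

On the even part of $X\otimes X$ we have $S=1$. So $y=y'$ there, with eigenvalue $-x$ on $\cup$ and some sign $\kappa$ on $e_0\otimes e_0-e_1\otimes e_1$. On the odd part, $S$ is antidiagonal with $S^2=-1$. As $y$ commutes with $S$, we have $y=y_0+y_1S$ and $y'=y_1-y_0S$ there, for scalars $y_0,y_1$.

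Let $y^{kl}_{ij}$ be the coefficient of $e_k\otimes e_l$ in $y(e_i\otimes e_j)$. The first equation in \eqref{eq:y3} reads
\[
y^{ik}_{jl}=\lambda_i\lambda_l\,(y')^{kl}_{ij}\ .
\]
For $i=j=k=l$ this gives $\lambda_i^2=1$, since $y^{ii}_{ii}=(\kappa-x)/2\neq0$. So $\lambda_0=1$ and $\lambda_1=-1$. For $(i,j,k,l)=(0,0,1,1)$ and $(1,0,1,0)$ it gives $y_0=y_1=(\kappa+x)/2$. The equation $y^2=S$ on the odd part now says $(\kappa+x)^2=2$, which forces $\kappa=1$. Thus $h$ and $y$ are determined by $x$.
\end{proof}

\appendix

\section{Appendix: the conditions (O4)--(O7)}\label{app}

Here we supply the missing step in the proof of Proposition~\ref{prp:reduction}.

\subsection{The conditions without bases}

For $k:U\otimes V\to U'\otimes V'$ and $l:U'\otimes V'\to U\otimes V$ define the partial transposes
\begin{align*}
k^\sharp&=(\ev_{U'}\otimes\id)(\id\otimes k\otimes\id)(\id\otimes\coev_V)\ :\ U'^*\otimes U\to V'\otimes V^*\ ,\\
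l^\flat&=(\id\otimes\widetilde{\ev}_V)(\id\otimes l\otimes\id)(\widetilde{\coev}_{U'}\otimes\id)\ :\ V'\otimes V^*\to U'^*\otimes U\ .
\end{align*}
Abbreviate $f=f^a_{bcd}|_{pq}$ and $g=g^a_{bcd}|_{qp}$. A subscript such as $b'$ means that the label $b$ is replaced by $b'$. To avoid a clash with the label $c$, we write $\mathsf c$ for the braiding. With $w_a=\psi_a^2/\psi_\iota^2$, the four conditions are
\begin{align}
\sum_d\frac{w_bw_d}{w_pw_q}\,(f\,\mathsf c)^\sharp\,(\mathsf c^{-1}g_{b'})^\flat&=\delta_{bb'}\id\ ,\tag{O4}\\
\sum_b\frac{w_bw_d}{w_pw_q}\,(g\,\mathsf c^{-1})^\sharp\,(\mathsf c\,f_{d'})^\flat&=\delta_{dd'}\id\ ,\tag{O5}\\
\sum_c\frac{w_aw_c}{w_pw_q}\,(g_{a'})^\flat\,f^\sharp&=\delta_{aa'}\id\ ,\tag{O6}\\
\sum_a\frac{w_aw_c}{w_pw_q}\,g^\sharp\,(f_{c'})^\flat&=\delta_{cc'}\id\ .\tag{O7}
\end{align}
These are the conditions of \cite[Def.\,2.2]{MR1} for a direct sum $A$ of tensor units. Their expansion in bases, under the assumptions made there, is \cite[Table\,1]{MR2}.

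Each condition is a matrix equation. The matrix indices are $(b,d)$ in (O4) and (O5), and $(a,c)$ in (O6) and (O7). The other four labels are fixed. Write $w=w_\varphi$. Condition (O6) with $p=q=\iota$ and $b=d=\varphi$ says that a multiple of $x$ equals $1$. So $x\neq0$ is necessary. We assume this from now on, so that Lemma~\ref{lem:skein} applies.

\subsection{One of the fixed labels is $\iota$}

By \eqref{eq:ansatz}, the equation is now either empty or has a single admissible value for each matrix index. There are three cases.
\begin{enumerate}
\item All four objects ${}_at_{bp},{}_pt_{cd},{}_at_{qd},{}_qt_{bc}$ are $\one$. If $p=q=\iota$ and $a=b=c=d=\varphi$, the condition is $w^2x^2=1$. In all other cases $f=g=1$ and the weight is $1$.

\item Exactly one label is $\iota$, and it is one of $a,b,c,d$. Then the weight is $1$, $f$ is $\id_X$ or $h$, and $g=f^{-1}$. The partial transposes are $f$ and $g$ themselves or their duals, so the condition holds.

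\item Exactly one label is $\iota$, and it is $p$ or $q$. Then the weight is $w$. By \eqref{eq:fg}, $(f,g)$ is $(xh_1^{-1}\cup,\,\cap h_1)$ or $(\cap,\,x\cup)$. By \eqref{eq:y2}, any braidings contribute mutually inverse factors $h^{\pm3}$. Condition (O6) says that $\nu=wx\id_X$. If $\nu$ is a sign, all four conditions read $w\nu x=1$.
\end{enumerate}
Altogether these conditions are equivalent to $\nu=\pm\id_X$ and $w=\nu/x$.

\subsection{All fixed labels are $\varphi$}

Assume $\nu=\pm1$ and $w=\nu/x$. Put $\Lambda=\diag(w^{-1},1)$ and
\[
\sfG(k)=\begin{pmatrix}1&\cap\\\cup&k\end{pmatrix},\qquad\sfG_\nu(k)=\begin{pmatrix}1&\nu\cap\\\nu\cup&k\end{pmatrix},\qquad[k]=\begin{pmatrix}1&0\\0&k\end{pmatrix}.
\]
Each condition says $L\Lambda L'\Lambda=1$, where $L$ and $L'$ are the $2\times2$ matrices of partial transposes. With $\ell=h_1^{-1}h_2$, these matrices are
\[
{\renewcommand{\arraystretch}{1.3}
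\begin{array}{c|c|c}
&L&L'\\\hline
\text{(O4)}&[\ell]\,\sfG(y)\,[\ell]&[\ell^{-1}]\,\sfG_\nu(y')\,[\ell^{-1}]\\
\text{(O5)}&\sfG(y')\,[\ell^{-1}]&[\ell]\,\sfG_\nu(y)\\
\text{(O6)}&\sfG_\nu(y)\,[h_2^{-1}]&[h_2]\,\sfG(y')\\
\text{(O7)}&[h_1^{-1}]\,\sfG(y)&\sfG_\nu(y')\,[h_1]
\end{array}}
\]
The off-diagonal entries are the partial transposes of $\id_X$ and $h^{\pm1}$. Here we use $\ell\,\cup=\cup$ and $\cap\,\ell=\cap$. On the lower right entries, $\sharp$ acts as $\rho$ and $\flat$ as $\rho^{-1}$. These entries follow from \eqref{eq:rho3} and \eqref{eq:y3}, applied to $M=h_1^{-1}y$, to the corresponding component $M'=y'h_1$ of $g$, and to
\begin{align*}
MR^{-1}&=h_1^{-1}y'h_1^2h_2\ ,&RM'&=h_1^{-2}h_2^{-1}y\,h_1\ ,\\
M'R&=y\,h_1^{-1}h_2^{-1}\ ,&R^{-1}M&=h_1h_2\,y'\ .
\end{align*}
The last four identities come from $S=h_1^2h_2R=h_1Rh_1h_2$.

The matrices $[k]$ commute with $\Lambda$, and they cancel in each of the four conditions. Finally,
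\[
\sfG(k)\Lambda=\sfF(k)\diag(\nu,1)\ ,\qquad\sfG_\nu(k)\Lambda=\diag(\nu,1)\,\sfF(k)\ .
\]
So all four conditions reduce to $\sfF(y)^{-1}=\sfF(y')$, which holds by Lemma~\ref{lem:skein}.

\begin{thebibliography}{DGNO}

\bibitem[CRS1]{CRS1} N.~Carqueville, I.~Runkel, G.~Schaumann, \emph{Orbifolds of $n$-dimensional defect TQFTs}, Geom.\ Topol.\ \textbf{23} (2019).

\bibitem[CRS2]{CRS2} N.~Carqueville, I.~Runkel, G.~Schaumann, \emph{Orbifolds of Reshetikhin--Turaev TQFTs}, Theory Appl.\ Categ.\ \textbf{35} (2020), arXiv:1809.01483.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math.\ \textbf{16} (2010).

\bibitem[EG]{EG} D.~Evans, T.~Gannon, \emph{Near-group fusion categories and their doubles}, Adv.\ Math.\ \textbf{255} (2014), arXiv:1208.1500.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Math.\ Surveys Monogr.\ \textbf{205}, AMS, 2015.

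\bibitem[EIP]{EIP} C.~Edie-Michell, M.~Izumi, D.~Penneys, \emph{Classification of $\opZ/2\opZ$-quadratic unitary fusion categories}, with an appendix by R.~Johnson, S.-H.~Ng, D.~Penneys, J.~Roat, M.~Titsworth and H.~Tucker, Quantum Topol.\ \textbf{16} (2025), arXiv:2108.01564.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann.\ of Math.\ \textbf{162} (2005).

\bibitem[Iz]{Iz} M.~Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions II. Examples}, Rev.\ Math.\ Phys.\ \textbf{13} (2001).

\bibitem[Jo]{Jo} V.~F.~R.~Jones, \emph{On a certain value of the Kauffman polynomial}, Commun.\ Math.\ Phys.\ \textbf{125} (1989).

\bibitem[KO]{KO} A.~Kirillov Jr., V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{sl}_2$ conformal field theories}, Adv.\ Math.\ \textbf{171} (2002).

\bibitem[La]{La} H.~Larson, \emph{Pseudo-unitary non-self-dual fusion categories of rank 4}, J.\ Algebra \textbf{415} (2014).

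\bibitem[MP]{MP} Morrison, Penneys, \emph{Monoidal categories enriched in braided monoidal categories}, Int.\ Math.\ Res.\ Not.\ (2019).

\bibitem[MR1]{MR1} V.~Mulevi\v{c}ius, I.~Runkel, \emph{Constructing modular categories from orbifold data}, Quantum Topol.\ \textbf{13} (2022), arXiv:2002.00663.

\bibitem[MR2]{MR2} V.~Mulevi\v{c}ius, I.~Runkel, \emph{Fibonacci-type orbifold data in Ising modular categories}, arXiv:2010.00932.

\bibitem[M\"ug]{Mug} M.~M\"uger, \emph{On the structure of modular categories}, Proc.\ London Math.\ Soc.\ \textbf{87} (2003).

\bibitem[Mul]{Mul} V.~Mulevi\v{c}ius, \emph{Condensation inversion and Witt equivalence via generalised orbifolds}, arXiv:2206.02611.

\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv.\ Math.\ \textbf{211} (2007).

\bibitem[Os1]{Os1} V.~Ostrik, \emph{Fusion categories of rank 2}, Math.\ Res.\ Lett.\ \textbf{10} (2003), arXiv:math/0203255.

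\bibitem[Os2]{Os2} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc.\ Math.\ J.\ \textbf{15} (2015), arXiv:1309.4822.

\bibitem[RW]{RW} D.~Radchenko, C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Sc]{Sc} A.~Schopieray, \emph{Categorification of integral group rings extended by one dimension}, J.\ London Math.\ Soc.\ \textbf{108} (2023).

\bibitem[SWY]{SWY} A.~Schopieray, Y.~Wang, Z.~Yu, \emph{Stretched near-groups}, arXiv:2611.11240.

\end{thebibliography}

\end{document}
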